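\documentclass[12pt]{iopart}
\usepackage{iopams}

\newtheorem{theorem}{Theorem}

\begin{document}
\title[Virial Identity and Syzygies for $L=0$]
{A Virial Identity and Infinitely Many Syzygies
for Three-Body Orbits with Zero Angular Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded three-body orbit with zero angular momentum,
under a homogeneous potential of degree $\alpha\le 2$,
has infinitely many syzygies or collisions.
We prove this theorem of Montgomery and of
Fujiwara, Fukuda, Kameyama, Ozaki and Yamada
by one differentiation and one integration.
The masses are arbitrary,
and the explicit bound on the waiting time is retained.
The quantity differentiated is the virial of the bodies
along a moving vector.
No equation for the area of the triangle,
no change of coordinates
and no Sturm or Riccati comparison is needed.
The same identity also covers the degrees $\alpha>2$
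and unbounded orbits of negative energy.
\end{abstract}

\section{Introduction and summary}

A syzygy of three bodies is an instant at which they lie on one line.
Montgomery~\cite{mont} discovered that bounded Newtonian orbits
with zero angular momentum have infinitely many syzygies,
unless they run into triple collision.
Fujiwara, Fukuda, Kameyama, Ozaki and Yamada (FFKOY)~\cite{ffkoy}
obtained infinitely many syzygies or collisions
for all the potentials
\begin{equation}
\label{eqV}
V_\alpha=\frac{1}{\alpha}\sum_{i<j}m_im_jr_{ij}^{\alpha}
\quad(\alpha\ne0),
\qquad
V_0=\sum_{i<j}m_im_j\log r_{ij}
\end{equation}
with $\alpha\le2$, together with a bound on the waiting time.
Here $m_i>0$ are the masses,
$q_i\in\mathbb{R}^2$ the positions
and $r_{ij}=|q_i-q_j|$.
Our purpose is to give a simpler proof of this theorem.

The earlier proofs follow a measure of non-collinearity along the orbit.
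Montgomery uses the height on the shape sphere~\cite{mont,mont2}
or the distance from the degenerate configurations~\cite{mont3}.
FFKOY use the oriented area $\Delta$.
They prove that the triangles of positions and of momenta
are similar after a scaling,
deduce a second order equation for $\Delta$,
remove its first order term,
estimate the remaining coefficient
and apply Sturm's comparison.
Tsygvintsev~\cite{ts1} gave an elementary proof for the Newtonian potential.
It combines a second order equation for $\Delta$,
a discriminant inequality
and Sturm's comparison for $\sqrt{\Delta}$.
In~\cite{ts2} he refined the time bounds
by a comparison theorem for matrix Riccati equations.

We use the absence of syzygies only to solve two linear equations.
Let $v_i=\dot q_i$, let $e(t)$ be any moving vector, and put
\begin{equation}
\label{eqF}
z_i=e\cdot q_i,
\qquad
F=\sum_i m_i\,z_i\,(e\cdot v_i).
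\end{equation}
We call $F$ the ``moving virial''.
When the angular momentum is zero, the product rule gives
\begin{equation}
\label{eqSummary}
\dot F\le\sum_i m_i\dot z_i^2
-\sum_{i<j}m_im_jr_{ij}^{\alpha-2}(z_i-z_j)^2 .
\end{equation}
If there is no syzygy for $0\le t\le T$,
we can choose $e(t)$ so that each $z_i$
is a constant multiple of $\sin(\pi t/T)$.
Then the left-hand side has integral zero,
while for a bounded orbit the right-hand side has negative integral
once $T$ is large.
This is the whole argument.

The mechanism is classical.
The inequality \eref{eqSummary} comes from an identity of
the Jacobi--Picone type for self-adjoint linear systems
\cite[chapter XI]{hartman},
and the sine is the test function of the Bonnet--Myers theorem~\cite{myers}.
Reading Newton's equations as a linear system is
the Wintner--Conley point of view~\cite{ac},
which Tsygvintsev applied to syzygies.
The closest formula known to us is in his recent work
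on three equal Newtonian masses
with non-zero angular momentum~\cite[lemma 3]{ts3}.
From the equations for the area and for the individual angular momenta
he derives three scalar Riccati equations.
At zero angular momentum they would also give the theorem
for those masses and that potential.
Their unknowns coincide with $F$ when $(z_1,z_2,z_3)$ is held equal to
a permutation of $(1,1,-2)/\sqrt6$.
What we add is the observation that, written in the form \eref{eqF},
such a quantity can be differentiated directly for all masses,
and that the freedom in $e(t)$ replaces the comparison argument.
No result of the cited works is used below.

In section \ref{secTriangles} we fix the notation and,
for completeness, give a short proof of the similarity theorem of FFKOY,
which is not needed afterwards.
The proof of the syzygy theorem occupies
sections \ref{secVirial} and \ref{secSyzygies}.
Section \ref{secOther} treats $\alpha>2$ and unbounded orbits,
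and section \ref{secFinal} contains some remarks.

\section{Notation and synchronised similar triangles}
\label{secTriangles}

The centre of mass is fixed at the origin, so that
$\sum_i m_iq_i=\sum_i m_iv_i=0$.
We write $p_i=m_iv_i$, $a\wedge b=a_xb_y-a_yb_x$ and
\begin{equation}
\fl
M=\sum_i m_i,\qquad
I=\sum_i m_i|q_i|^2,\qquad
K=\sum_i m_i|v_i|^2,\qquad
L=\sum_i m_i\,q_i\wedge v_i .
\end{equation}
In this section only, vectors are regarded as complex numbers,
and $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.
We claim no novelty for the complex form of the similarity;
compare~\cite{dfps}.

\begin{theorem}[Synchronised Similar Triangles, FFKOY]
\label{thTriangles}
Suppose that $L=0$, $\sum_i q_i\cdot p_i=0$ and $I,K>0$.
Then there is a complex number $\lambda$ such that
\begin{equation}
\label{eqSimilar}
p_k=\lambda\,(\bar q_i-\bar q_j),
\qquad
|\lambda|^2=\frac{m_1m_2m_3K}{MI}.
\end{equation}
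Thus the triangle with sides $p_k$
is inversely similar to the triangle with vertices $q_k$.
Moreover,
\begin{equation}
\label{eqArea}
\frac{q_i\wedge q_j}{I}+\frac{v_i\wedge v_j}{K}=0.
\end{equation}
\end{theorem}
\textbf{Proof:}
Since $\bar qp=q\cdot p+\rmi\,q\wedge p$,
the momenta satisfy $\sum_k p_k=0$ and $\sum_k\bar q_kp_k=0$.
These two linear equations are independent,
because the $q_k$ are not all equal.
Hence every solution is a multiple of the evident solution
$(\bar q_2-\bar q_3,\,\bar q_3-\bar q_1,\,\bar q_1-\bar q_2)$.
The value of $|\lambda|$ follows from
$K=\sum_k|p_k|^2/m_k$ and $MI=\sum_{i<j}m_im_jr_{ij}^2$.
Finally,
\[
p_i\wedge p_j
=-|\lambda|^2(q_j-q_k)\wedge(q_k-q_i)
=-|\lambda|^2\frac{M}{m_k}\,q_i\wedge q_j ,
\]
which is \eref{eqArea}. \hfill$\square$

\medskip
The hypotheses are symmetric in $q$ and $v$,
so the two may be exchanged in the conclusion.
The condition $\sum_i q_i\cdot p_i=0$ holds when $I$ is constant.
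For a general orbit with $L=0$,
the theorem applies to the scaled motion $q_i/\sqrt I$
whenever its velocities are not all zero,
since that motion has moment of inertia $1$ and angular momentum $L/I=0$.

\section{Virial along a moving vector for $L=0$ orbit}
\label{secVirial}

The equations of motion under $V_\alpha$ are
\begin{equation}
\label{eqMotion}
\dot v_i=\sum_{j\ne i}m_jr_{ij}^{\alpha-2}(q_j-q_i).
\end{equation}

\begin{theorem}[Moving Virial]
\label{thVirial}
Take a collision-free solution of \eref{eqMotion} with $L=0$
and any smooth vector $e(t)$, of any length.
Then the quantities \eref{eqF} satisfy
\begin{equation}
\label{eqVirial}
\dot F=\sum_i m_i\dot z_i^2-\sum_i m_i(\dot e\cdot q_i)^2
-\sum_{i<j}m_im_jr_{ij}^{\alpha-2}(z_i-z_j)^2 .
\end{equation}
\end{theorem}
\textbf{Proof:}
By the product rule,
\[
\dot F=\sum_i m_i\dot z_i\,(e\cdot v_i)
+\sum_i m_i(e\cdot q_i)(\dot e\cdot v_i)
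+\sum_i m_iz_i\,(e\cdot\dot v_i).
\]
We may exchange $e$ and $\dot e$ in the second sum, because
\begin{equation}
\label{eqExchange}
\sum_i m_i\bigl[(e\cdot q_i)(\dot e\cdot v_i)
-(\dot e\cdot q_i)(e\cdot v_i)\bigr]
=(e\wedge\dot e)\,L=0 .
\end{equation}
As $e\cdot v_i=\dot z_i-\dot e\cdot q_i$,
the first two sums then add up to
$\sum_i m_i(\dot z_i+\dot e\cdot q_i)(\dot z_i-\dot e\cdot q_i)$.
By \eref{eqMotion}, the third sum is
$\sum_i\sum_{j\ne i}m_im_jr_{ij}^{\alpha-2}z_i(z_j-z_i)$.
Pairing the terms $(i,j)$ and $(j,i)$ gives \eref{eqVirial}.
\hfill$\square$

\section{Syzygies or collisions for bounded $L=0$ orbit}
\label{secSyzygies}

By an orbit with $L=0$ we mean a continuous motion for $t\ge0$
which satisfies \eref{eqMotion} and $L=0$ away from collisions.
How it is continued through a collision does not matter.
A collision is itself a collinear configuration,
so the collinear instants are exactly the syzygies and the collisions.
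Part (i) below applies also to solutions
which end at a collision and are not continued.

\begin{theorem}[Infinitely Many Syzygies]
\label{thMain}
Let $\alpha\le2$, $R>0$ and $\omega=\sqrt{MR^{\alpha-2}}$.

\noindent{\rm(i)}
If a solution with $L=0$ is non-collinear and has all $r_{ij}\le R$
throughout a closed time interval of length $T>0$, then $T\le\pi/\omega$.

\noindent{\rm(ii)}
An orbit with $L=0$ and all $r_{ij}\le R$
has a syzygy or a collision
in every closed time interval of length $\pi/\omega$.
In particular it has infinitely many.
\end{theorem}
\textbf{Proof:}
(i) Let the interval be $[0,T]$.
Fix real numbers $u_1,u_2,u_3$ with
$\sum_i m_iu_i=0$ and $\sum_i m_iu_i^2=1$.
The bodies are not collinear and their centre of mass is the origin,
so $q_1$ and $q_2$ are linearly independent.
Hence there is a unique smooth vector $e(t)$ on $[0,T]$ with
\begin{equation}
\label{eqChoice}
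z_i=e\cdot q_i=u_i\sin\frac{\pi t}{T}
\end{equation}
for $i=1,2$.
This holds for $i=3$ too,
since $\sum_i m_iq_i=0$ and $\sum_i m_iu_i=0$.

All the $z_i$ vanish at both ends, so $F(0)=F(T)=0$.
Integrating \eref{eqVirial} and dropping the term
$-\sum_i m_i(\dot e\cdot q_i)^2\le0$, we obtain
\begin{equation}
\label{eqKey}
\int_0^T\sum_{i<j}m_im_jr_{ij}^{\alpha-2}(u_i-u_j)^2
\sin^2\frac{\pi t}{T}\,\rmd t
\le\int_0^T\sum_i m_i\dot z_i^2\,\rmd t
=\frac{\pi^2}{2T}.
\end{equation}
Now $r_{ij}^{\alpha-2}\ge R^{\alpha-2}$, and
$\sum_{i<j}m_im_j(u_i-u_j)^2=M\sum_i m_iu_i^2-(\sum_i m_iu_i)^2=M$.
So the left-hand side is at least $\omega^2T/2$,
and $T\le\pi/\omega$.

(ii) By continuity, a closed interval of length $\pi/\omega$
with no collinear instant could be made slightly longer,
contrary to (i). \hfill$\square$

\medskip
\textbf{Remark}
FFKOY express boundedness as $I\le I_{\max}$.
If $m_{\min}$ is the smallest mass, then
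$m_{\min}^2r_{ij}^2\le MI$,
so we may take $R^2=MI_{\max}/m_{\min}^2$.
This gives
\[
\omega^2=M\left(\frac{m_{\min}^2}{MI_{\max}}\right)^{(2-\alpha)/2},
\]
which is exactly their $\omega_0^2$.

\section{Higher degrees and unbounded orbits}
\label{secOther}

Neither $\alpha\le2$ nor the bound $R$ was used to derive \eref{eqKey}.
This allows us to go beyond theorem \ref{thMain}.
Let $E=K/2+V_\alpha$ be the energy.
The case $\alpha=-1$ of the next theorem is due to
Tsygvintsev~\cite{ts1}, following Montgomery~\cite{mont2}.

\begin{theorem}[All Degrees]
\label{thAll}
Suppose that $\alpha\ge0$, or that $\alpha<0$ and $E<0$.
If a solution with $L=0$ is non-collinear on $[0,T]$,
then $T$ is bounded in terms of $\alpha$, $E$ and the masses.
\end{theorem}
\textbf{Proof:}
Give the plane $\sum_i m_iu_i=0$ the norm $(\sum_i m_iu_i^2)^{1/2}$,
and let $u,u'$ be an orthonormal basis.
The linear form $u\mapsto u_i-u_j$ is the inner product with
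the vector whose entries are $1/m_i$ at $i$, $-1/m_j$ at $j$
and zero elsewhere.
This vector lies in the plane, so
$(u_i-u_j)^2+(u'_i-u'_j)^2=1/m_i+1/m_j$.
Adding the inequalities \eref{eqKey} for $u$ and $u'$, we get
\begin{equation}
\label{eqTrace}
\fl
\int_0^TW\varphi\,\rmd t\le\frac{\pi^2}{T},
\qquad\mbox{where}\quad
W=\sum_{i<j}(m_i+m_j)r_{ij}^{\alpha-2},
\quad
\varphi=\sin^2\frac{\pi t}{T}.
\end{equation}
The constants $W_0$ and $C$ below depend only on
$\alpha$, $E$ and the masses.

Let $\alpha\le2$.
As $\min r_{ij}\to\infty$,
the potential tends to $+\infty$ if $\alpha\ge0$,
and to $0>E$ if $\alpha<0$.
So $V_\alpha\le E$ bounds $\min r_{ij}$ from above, and $W\ge W_0>0$.
Then \eref{eqTrace} gives $T^2\le2\pi^2/W_0$.

Let $\alpha>2$.
Now $0<V_\alpha\le E$ bounds every $r_{ij}$,
so $I\le C$ and $V_\alpha\le CW$.
Multiply the Lagrange--Jacobi identity
$\ddot I=2K-2\alpha V_\alpha=4E-(4+2\alpha)V_\alpha$
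by $\varphi$ and integrate by parts twice.
Since $\varphi$ and $\dot\varphi$ vanish at both ends
and $|\ddot\varphi|\le2\pi^2/T^2$,
\[
2ET=\int_0^TI\ddot\varphi\,\rmd t
+(4+2\alpha)\int_0^TV_\alpha\varphi\,\rmd t
\le(6+2\alpha)\frac{\pi^2C}{T}.
\]
Hence $T^2\le(3+\alpha)\pi^2C/E$. \hfill$\square$

\medskip
An orbit with only finitely many collinear instants
would be non-collinear, with constant energy, on a half-line.
By theorems \ref{thMain} and \ref{thAll},
a bounded orbit with $L=0$ therefore has infinitely many
syzygies or collisions for every real $\alpha$.

\section{Final remarks}
\label{secFinal}

The first remark concerns the constant $\pi$ in theorem \ref{thMain}.
For $\alpha=2$ the equations of motion are $\ddot q_i=-Mq_i$.
A triangle released from rest moves as $q_i(t)=q_i(0)\cos(\sqrt M\,t)$,
and its collinear instants are exactly $\pi/\omega$ apart.
So no smaller constant works for all $\alpha\le2$.

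The second concerns the number of bodies.
For $N$ bodies in $\mathbb{R}^d$, zero angular momentum means that
$\sum_i m_i(a\cdot q_i)(b\cdot v_i)$ is symmetric in $a$ and $b$.
This is all that the exchange in \eref{eqExchange} requires,
so theorem \ref{thVirial} remains true.
If the bodies are affinely independent,
then $q_1,\dots,q_{N-1}$ are linearly independent,
and \eref{eqChoice} has a unique smooth solution $e(t)$ in their span.
Thus theorem \ref{thMain} holds with the same proof,
with ``affinely dependent'' in place of ``collinear''.
This includes three bodies in space.
It also includes Montgomery's theorem~\cite{mont3}
on coplanar instants of four bodies in space,
and on $d+1$ bodies in $\mathbb{R}^d$.

The last concerns the meaning of $z_i$.
Regard it as a small displacement of body $i$
perpendicular to the plane of motion.
The first and third terms on the right of \eref{eqVirial}
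are then the integrand of the second variation of the action.
In the absence of syzygies, every such displacement
which fixes the centre of mass is a tilt of the plane,
and when $L=0$ a tilt cannot lower the action.
On a long interval, however, the attraction makes
the displacement \eref{eqChoice} lower it.

\end{document}
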